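\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the sharp fractional Gagliardo--Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Chen recently found all the indices, endpoints included, for which
$$\|D^su\|_{L^q(\R^d)}\lesssim \|D^{s_1}u\|_{L^{p_1}(\R^d)}^{\theta_1}\|D^{s_2}u\|_{L^{p_2}(\R^d)}^{\theta_2}.$$
We give a short proof of this theorem that uses nothing deeper than the Hardy--Littlewood maximal theorem. A pointwise estimate takes the place of Cohen's interpolation theorem, and a single construction gives every counterexample. As an application, we obtain a short proof of Chen's theorem on anisotropic inequalities.
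\end{abstract}

\section{Introduction}

The inequalities of Gagliardo \cite{Ga} and Nirenberg \cite{Ni} bound an intermediate derivative of a function by a product of powers of a lower and a higher one. Brezis--Mironescu \cite{BM18,BM19} settled their range of validity in Sobolev spaces, and Hajaiej--Molinet--Ozawa--Wang \cite{HMOW} studied them in Besov and Triebel--Lizorkin spaces. We are concerned with the version
\begin{equation}\label{gn}
\|D^su\|_{q}\lesssim \|D^{s_1}u\|_{p_1}^{\theta_1}\|D^{s_2}u\|_{p_2}^{\theta_2},\qquad u\in\mathcal S_0.
\end{equation}
Here $D^s=\mathscr F^{-1}|\xi|^s\mathscr F$, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $\mathcal S_0$ consists of the functions with $\hat u\in C_0^\infty(\R^d\setminus\{0\})$. The indices satisfy
\begin{equation}\label{basic}
\begin{gathered}
s,s_1,s_2\in\R,\quad 1\le p_1\le p_2\le\infty,\quad 1\le q\le\infty,\quad 0<\theta_1=1-\theta_2\le1,\\
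\text{no two of }(s,q),\ (s_1,p_1),\ (s_2,p_2)\text{ coincide},
\end{gathered}
\end{equation}
together with the relation forced by dilations and modulations,
\begin{equation}\label{scal}
d\Big(\frac{\theta_1}{p_1}+\frac{\theta_2}{p_2}-\frac1q\Big)=\theta_1s_1+\theta_2s_2-s\ge0.
\end{equation}
Our purpose is to give a simple proof of the following result. As usual, $1/p+1/p'=1$.

\begin{thm}[{Chen \cite[Theorem 1.1]{Ch}}]\label{main}
Under \eqref{basic} and \eqref{scal}, inequality \eqref{gn} fails in the following cases and in no others:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\theta_1=1$, and $p_1=1$ or $q=\infty$;
\item $q=\infty$, $s_1-s_2=d(1/p_1-1/p_2)$;
\item $1=p_1<p_2<\infty$, $s_1-s_2=d/p_2'$, $\theta_1>1-p_2/q$;
\item $p_1=1$, $p_2=\infty$, $s_1-s_2=d$, $\theta_1>1-1/q$;
\item $1=p_1<q<p_2<\infty$, $0<s_1-s_2<d/p_2'$, $\theta_1=\frac{1/q-1/p_2}{1-1/p_2}$;
\item $p_1=1$, $p_2=\infty$, $1<q<2$, $0<s_1-s_2<d$, $\theta_1=1/q$.
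\end{enumerate}
\end{thm}

\begin{rem}
The positive part of the proof in \cite{Ch} uses square function estimates, the Triebel--Lizorkin inequalities of \cite{HMOW}, and Cohen's theorem \cite{Co} on interpolation between $L^1$ and Besov spaces, which is proved with wavelets. We use none of these. The main step is Proposition \ref{L1}, where Fubini's theorem yields an integrable substitute for the maximal function of an $L^1$ function. This substitute encodes a weak type estimate of a known kind; see \cite{Co,CDDD} for wavelet coefficients, \cite{BSVY} for difference quotients, and \cite{GYYZ,YYZ} for Poisson-type integrals. The point here is the direct proof and the resulting pointwise bound \eqref{point}.
\end{rem}

\begin{rem}
The negative part in \cite{Ch} combines a truncated Dirac mass, a reduction of dimension, and a long induction on a two-parameter family of Cantor-type sets modelled on \cite{BM18}. We keep the truncation, and the idea of deducing lower bounds from the case $p=2$, both from \cite[Lemma 2.6]{Ch}. Applied to one fixed Cantor measure, they make the other two steps unnecessary. Cantor sets and Ahlfors regular sets also serve as counterexamples to related weak type estimates in \cite{BSVY,GYYZ}.
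\end{rem}

The same tools apply to the anisotropic inequality
\begin{equation}\label{ani}
\|u\|_q\lesssim\|u\|_{p_0}^{\theta_0}\prod_{j=1}^n\|D_{x_j}^{s_j}u\|_{p_j}^{\theta_j},\qquad u\in\mathcal S(\R^{d_1}\times\dots\times\R^{d_n}),
\end{equation}
in which $D_{x_j}^{s_j}$ acts on $x_j\in\R^{d_j}$. Here $n\ge2$, $s_j\ge0$, $1\le p_j,q\le\infty$, $p_0\ne q$, $\theta_j\ge0$, $\theta_0+\dots+\theta_n=1$, and
\begin{equation}\label{aniscal}
\kappa:=\sum_{l=0}^n\frac{\theta_l}{p_l}-\frac1q=\frac{\theta_js_j}{d_j},\qquad 1\le j\le n.
\end{equation}

\begin{thm}[{Chen \cite[Theorem 1.4]{Ch}}]\label{second}
With these assumptions, let $(\theta_0,q)\ne(0,\infty)$. Then \eqref{ani} fails precisely when $1<q<\infty$, $\theta_0=0$, and there is $j_0\in\{1,\dots,n\}$ such that $\theta_{j_0}>0$, $p_{j_0}=1$, $s_{j_0}=d_{j_0}/q'$, and $p_j=q$ for all other $j\in\{1,\dots,n\}$. In that case it already fails for products $\prod_ju_j(x_j)$ of Schwartz functions.
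\end{thm}

Section \ref{frac} contains the whole proof of Theorem \ref{main}, with the inequalities in Subsection \ref{suff} and the counterexamples in Subsection \ref{nec}. Theorem \ref{second} is deduced in Section \ref{anisec}.

\section{Fractional Gagliardo--Nirenberg inequalities}\label{frac}

Since $D^s$ is a bijection of $\mathcal S_0$, we take $s=0$. Implicit constants depend only on the indices.

Fix $0\le\varphi\in C_0^\infty(\R^d)$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. Let $\Delta_k$ be the multiplier with symbol $\varphi(2^{-k}\xi)-\varphi(2^{1-k}\xi)$. By telescoping, the kernels of $\sum_{k=l}^m\Delta_k$ are uniformly bounded in $L^1$. For a fixed $N>d$ put
$$\phi_k(x)=2^{kd}(1+2^k|x|)^{-N}.$$
The kernel of $2^{-k\sigma}D^\sigma\Delta_k$ is an $L^1$-normalized dilate of a fixed Schwartz function. Hence, for a function or a finite measure $f$,
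\begin{equation}\label{ker}
|D^\sigma\Delta_kf|\lesssim2^{k\sigma}\,\phi_k*|f|,\qquad\sigma\in\R.
\end{equation}
The Hardy--Littlewood maximal function satisfies $\phi_k*|f|\lesssim Mf$, and $\|Mf\|_p\lesssim\|f\|_p$ for $1<p\le\infty$; see \cite{St}.

Let $(b_k)_{k\in\Z}$ be positive and \emph{lacunary}, meaning that for some $\lambda>1$ the ratios $b_{k+1}/b_k$ are all $\ge\lambda$ or all $\le1/\lambda$. Summing two geometric series gives
\begin{equation}\label{lac}
\sum_{k}\min\{b_k^{\eps},b_k^{-\eta}\}\le C(\lambda,\eps,\eta),\qquad\eps,\eta>0.
\end{equation}
In particular, let $0<t<1$, $\alpha\ne\beta$ and $t\alpha+(1-t)\beta=0$. The choice $b_k=2^{k(\alpha-\beta)}X/Y$, $\eps=1-t$, $\eta=t$ gives
\begin{equation}\label{sum}
\sum_k\min\{2^{k\alpha}X,2^{k\beta}Y\}\lesssim X^tY^{1-t},\qquad X,Y\ge0.
\end{equation}

Finally, set
$$\frac1r=\frac{\theta_1}{p_1}+\frac{\theta_2}{p_2},\qquad a_j=\frac d{p_j}-s_j,\qquad \delta=\frac{s_1-s_2}{1/p_1-1/p_2}\quad(\text{if }p_1\ne p_2).$$
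Then \eqref{scal} says that $r\le q$ and $\theta_1a_1+\theta_2a_2=d/q$. When $p_1\neq p_2$, we have $a_1=a_2$ if and only if $\delta=d$. Also $s_j=\delta(1/p_j-1/r)+d(1/r-1/q)$, so that
\begin{equation}\label{line}
s_j=\delta\Big(\frac1{p_j}-\frac1q\Big),\quad j=1,2,\qquad\text{if $\delta=d$ or $r=q$.}
\end{equation}

\subsection{Sufficient conditions for \eqref{gn}}\label{suff}

Propositions \ref{besov}--\ref{both} assume \eqref{scal} and $0\le\theta_1=1-\theta_2\le1$. They do not require the ordering or the distinctness in \eqref{basic}. For $0\ne u\in\mathcal S_0$ write
$$u_k=\Delta_ku,\qquad f_j=D^{s_j}u,\qquad A_j=\|f_j\|_{p_j},\qquad A=A_1^{\theta_1}A_2^{\theta_2}.$$
Thus $u=\sum_ku_k$ is a finite sum, and the goal is $\|u\|_q\lesssim A$. By \eqref{ker},
\begin{equation}\label{max}
|u_k|\lesssim2^{-ks_j}\phi_k*|f_j|\lesssim2^{-ks_j}Mf_j,\qquad j=1,2.
\end{equation}
The first bound gives $\|u_k\|_{p_j}\lesssim2^{-ks_j}A_j$. So for $0\le t\le1$, the inequalities of H\"older and Bernstein yield
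\begin{equation}\label{bern}
\|u_k\|_\rho\lesssim2^{-kd/\rho}(2^{ka_1}A_1)^t(2^{ka_2}A_2)^{1-t}\qquad\text{if }\ \frac1\rho\le\frac t{p_1}+\frac{1-t}{p_2}.
\end{equation}

The first proposition is standard (compare \cite{HMOW,Ch}). The second follows the pointwise method of Hedberg \cite{He} and Maz'ya--Shaposhnikova \cite{MS}; see also Oru's lemma in \cite{BM01}.

\begin{prop}\label{besov}
Let $0<\theta_1<1$ and $a_1\ne a_2$. If $r<q$ or $p_1=p_2$, then \eqref{gn} is true.
\end{prop}

\begin{proof}
For small $\eps>0$, we may take $\rho=q$ and $t=\theta_1\pm\eps$ in \eqref{bern}. This gives $\|u_k\|_q\lesssim A\min\{b_k^\eps,b_k^{-\eps}\}$ with $b_k=2^{k(a_1-a_2)}A_1/A_2$. Now sum by \eqref{lac}.
\end{proof}

\begin{prop}\label{hed}
Let $q<\infty$. Then \eqref{gn} is true under either of the conditions
\begin{enumerate}[label={\rm(\roman*)}]
\item $p_1,p_2>1$;
\item $a_1=a_2$, $p_2>1$ and $p_2/q\le\theta_2<1$.
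\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\rho<q$ and
$$|u_k|\lesssim\min\{2^{-k(d/\rho-d/q)}G,\ 2^{kd/q}B\}$$
for a function $G$ and a number $B$. Then $|u|\lesssim G^{\rho/q}B^{1-\rho/q}$ by \eqref{sum}, and hence
\begin{equation}\label{hedb}
\|u\|_q\lesssim\|G\|_\rho^{\rho/q}B^{1-\rho/q}.
\end{equation}

(i) Let $G=(Mf_1)^{\theta_1}(Mf_2)^{\theta_2}$, so that $\|G\|_r\lesssim A$. If $r<q$, then \eqref{max} and the $L^\infty$ case of \eqref{bern} allow us to use \eqref{hedb} with $\rho=r$ and $B=A$. If $r=q$, then $\theta_1s_1+\theta_2s_2=0$. When $0<\theta_1<1$ and $s_1\ne s_2$, \eqref{max} and \eqref{sum} give $|u|\lesssim G$. Otherwise $s_j=0$ whenever $\theta_j>0$, and \eqref{gn} is H\"older's inequality.

(ii) Here $a_1=a_2=d/q$ and $p_2<q$. By \eqref{max} and \eqref{bern}, we may use \eqref{hedb} with $\rho=p_2$, $G=Mf_2$ and $B=\min\{A_1,A_2\}$. Since $\theta_2\ge p_2/q$, we have $A_2^{p_2/q}B^{1-p_2/q}\le A$.
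\end{proof}

When $p_1=1$, the function $Mf_1$ is not integrable. We replace it by a weighted sum of the averages $\phi_k*|f_1|$, with weights concentrated at the scale where this average is comparable to $2^{k\delta}$. For $\delta\notin[0,d]$ there is essentially one such scale at each point.

\begin{prop}\label{L1}
If $1=p_1<q<p_2\le\infty$, $r=q$ and $\delta\notin[0,d]$, then \eqref{gn} is true.
\end{prop}

\begin{proof}
Since $a_1\ne a_2$, replacing $u$ by $cu(\lambda\,\cdot)$ reduces us to $A_1=A_2=1$. Take $N=d+|\delta|/2$ in the definition of $\phi_k$. Choose $\eps\in(0,1)$ so small that $N(1-\eps)>d$ and $1-(1+\eps)/q\ge\eps$. Define
$$F_k=2^{-k\delta}\phi_k*|f_1|>0,\qquad m_k=\min\{F_k^{\eps},F_k^{-\eps}\},\qquad V=\sum_{k\in\Z}m_k\cdot(\phi_k*|f_1|).$$

\emph{Step 1: $\|V\|_1\lesssim1$.} From $2^{d-N}\phi_k\le\phi_{k+1}\le2^d\phi_k$ we get
$$2^{-\delta-|\delta|/2}\le F_{k+1}/F_k\le2^{d-\delta}.$$
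The left side exceeds $1$ if $\delta<0$, and the right side is less than $1$ if $\delta>d$. In both cases $(F_k(x))_k$ is lacunary, uniformly in $x$. By \eqref{lac},
\begin{equation}\label{part}
\sum_km_k\lesssim1.
\end{equation}
Next, $\phi_k(x-z)\le(1+2^k|x-y|)^N\phi_k(y-z)$ by the triangle inequality. So both $F_k(x)/F_k(y)$ and its reciprocal are at most $(1+2^k|x-y|)^N$, and therefore
$$m_k(x)\le(1+2^k|x-y|)^{N\eps}m_k(y).$$
As $N(1-\eps)>d$, this implies $\phi_k*m_k\lesssim m_k$. By Fubini's theorem and \eqref{part},
$$\int V=\int|f_1|\sum_k\phi_k*m_k\lesssim\int|f_1|=1.$$

\emph{Step 2: a pointwise bound.} By \eqref{line} and \eqref{max},
$$|u_k|\lesssim2^{k\delta/q}F_k\qquad\text{and}\qquad|u_k|\lesssim(2^{k\delta})^{1/q-1/p_2}Mf_2.$$
Fix a point and note that $2^{k\delta}F_km_k\le V$ for every $k$.

If $F_k\le1$, then $2^{k\delta}\le VF_k^{-1-\eps}$, and the first bound gives
$$|u_k|\lesssim V^{1/q}F_k^{1-(1+\eps)/q}\le V^{1/q}m_k.$$
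We sum these terms by \eqref{part}. If $F_k>1$, then $2^{k\delta}\le V$, and we sum the second bound as a geometric series. Altogether,
\begin{equation}\label{point}
|u|\lesssim V^{1/q}+V^{1/q-1/p_2}Mf_2.
\end{equation}
H\"older's inequality now gives $\|u\|_q\lesssim\|V\|_1^{1/q}+\|V\|_1^{1/q-1/p_2}\|Mf_2\|_{p_2}\lesssim1$.
\end{proof}

For the pair $L^1$, $L^\infty$ we pass through $L^2$, as in \cite[Proposition 2.5]{Ch}.

\begin{prop}\label{both}
Let $p_1=1$, $p_2=\infty$ and $q<\infty$. If $\theta_1\le1/2$, or if $\delta=d$ and $\theta_2\ge1/q$, then \eqref{gn} is true.
\end{prop}

\begin{proof}
By Plancherel's theorem, $A_*:=\|D^{(s_1+s_2)/2}u\|_2$ satisfies $A_*^2=\int f_1\overline{f_2}\le A_1A_2$. If $\theta_1\le1/2$, Proposition \ref{hed}(i) gives $\|u\|_q\lesssim A_*^{2\theta_1}A_2^{1-2\theta_1}\le A$. Otherwise $\delta=d$ and $2/q\le2\theta_2<1$, so Proposition \ref{hed}(ii) gives $\|u\|_q\lesssim A_1^{1-2\theta_2}A_*^{2\theta_2}\le A$.
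\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: validity outside {\rm(a)--(f)}]
If $\theta_1=1$, then $p_1>1$ and $q<\infty$, and Proposition \ref{hed}(i) applies. Let $\theta_1<1$. If $p_1=p_2$, then $a_1\ne a_2$ by \eqref{basic}, and Proposition \ref{besov} applies. That proposition also covers $p_1<p_2$, $\delta\ne d$, $r<q$.

We are left with $p_1<p_2$, and $\delta=d$ or $r=q$. Here $q<\infty$, because (b) is excluded and $r<\infty$. Proposition \ref{hed}(i) covers $p_1>1$, so let $p_1=1$. If $\delta\neq d$, then $1<q=r<p_2$. There are four possibilities.
\begin{itemize}
\item If $\delta\notin[0,d]$, use Proposition \ref{L1}.
\item If $\delta=0$, then $s_1=s_2=0$, and \eqref{gn} is H\"older's inequality.
\item If $0<\delta<d$, excluding (e) and (f) leaves $p_2=\infty$ and $\theta_1=1/q\le1/2$. Use Proposition \ref{both}.
\item If $\delta=d$, excluding (c) and (d) leaves the hypotheses of Proposition \ref{hed}(ii) when $p_2<\infty$, and those of Proposition \ref{both} when $p_2=\infty$.\qedhere
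\end{itemize}
\end{proof}

\subsection{Necessary conditions for \eqref{gn}}\label{nec}

Put $\gamma(1)=0$, $\gamma(\infty)=1$, and $\gamma(p)=1/p$ for $1<p<\infty$. Note that $\gamma(p)+\gamma(p')=1$ for all $p$.

\begin{lemma}\label{ex}
For each $\delta\in(0,d]$ there are $g_K\in\mathcal S_0$, $K\in\mathbb N$, such that for every $1\le p\le\infty$ and all large $K$,
$$\|D^{-\delta/p'}g_K\|_p\sim K^{\gamma(p)}.$$
\end{lemma}

\begin{proof}
Take a compactly supported probability measure $\mu$ with
\begin{equation}\label{reg}
\begin{aligned}
\mu(B(x,R))&\lesssim R^{d-\delta}&&(x\in\R^d,\ R>0),\\
\mu(B(x,R))&\gtrsim R^{d-\delta}&&(x\in\operatorname{supp}\mu,\ 0<R\le1).
\end{aligned}
\end{equation}
For $\delta=d$ a Dirac mass will do. For $\delta<d$ let $\lambda=2^{-d/(d-\delta)}<1/2$. Starting from $[0,1]^d$, repeatedly replace each cube by its $2^d$ corner cubes of relative side $\lambda$, dividing the mass equally. The cubes of generation $m$ are disjoint, with side $\lambda^m$ and mass $\lambda^{m(d-\delta)}$. A ball of radius $R\le1$ meets $O(1)$ cubes of a generation with side comparable to $R$. If it is centered on the limit set, it contains a cube of side comparable to $R$. So the limit measure satisfies \eqref{reg}.

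Define $g_K=\sum_{k=1}^K\Delta_k\mu\in\mathcal S_0$.

\emph{Upper bounds.} Telescoping gives $\|g_K\|_1\lesssim1$. By \eqref{ker} and \eqref{reg},
$$|D^{-\delta/p'}g_K|\lesssim\sum_{k=1}^K2^{-k\delta/p'}\phi_k*\mu,\qquad
\phi_k*\mu(x)\lesssim2^{kd}\sum_{l\ge0}2^{-lN}\mu(B(x,2^{l-k}))\lesssim2^{k\delta}.$$
This settles $p=\infty$. For $1<p<\infty$ let $T=\sum_{k=1}^K\phi_k*\mu$. Then $\|T\|_1\lesssim K$, and by \eqref{sum},
$$|D^{-\delta/p'}g_K|\lesssim\sum_k\min\{2^{-k\delta/p'}T,\ 2^{k\delta/p}\}\lesssim T^{1/p}.$$
Hence $\|D^{-\delta/p'}g_K\|_p\lesssim K^{1/p}$.

\emph{Lower bounds.} Let $h=|\mathscr F^{-1}[\varphi(8\,\cdot)]|^2$. Then $h\ge0$, $h(0)>0$, and $\hat h$ is supported in the unit ball. For $k\ge1$, \eqref{reg} and Fourier inversion give
$$2^{-k(d-\delta)}\lesssim\iint h(2^k(x-y))\,d\mu(x)\,d\mu(y)\lesssim2^{-kd}\int_{|\xi|\le2^k}|\hat\mu|^2\,d\xi.$$
Multiply by $2^{k(d-\delta)}$ and sum over $1\le k\le K$. Since $\hat g_K=\hat\mu$ for $2\le|\xi|\le2^K$, we obtain
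$$K\lesssim\int_{|\xi|\le2^K}\min\{1,|\xi|^{-\delta}\}|\hat\mu|^2\,d\xi\lesssim1+\|D^{-\delta/2}g_K\|_2^2.$$
For large $K$, Plancherel's theorem, H\"older's inequality and the upper bound for $p'$ now give
\begin{align*}
K\lesssim\|D^{-\delta/2}g_K\|_2^2&\le\|D^{-\delta/p'}g_K\|_p\,\|D^{-\delta/p}g_K\|_{p'}\\
&\lesssim K^{1-\gamma(p)}\|D^{-\delta/p'}g_K\|_p.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: failure in {\rm(a)--(f)}]
It suffices to find $\delta\in(0,d]$ such that
\begin{equation}\label{crit}
s_j=\delta\Big(\frac1{p_j}-\frac1q\Big)\ \text{ whenever }\theta_j>0,\qquad\gamma(q)>\theta_1\gamma(p_1)+\theta_2\gamma(p_2).
\end{equation}
Indeed, $u=D^{-\delta/q'}g_K$ then has $D^{s_j}u=D^{-\delta/p_j'}g_K$ whenever $\theta_j>0$. By Lemma \ref{ex}, the ratio of the two sides of \eqref{gn} grows like a positive power of $K$.

If $\theta_1=1$, take $\delta=d$. Then $p_1<q$ by \eqref{basic} and \eqref{scal}. Every listed case has $p_1=1$ or $q=\infty$, so $\gamma(q)>\gamma(p_1)$.

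Now let $\theta_1<1$.
\begin{itemize}
\item In (b) we have $a_1=a_2=0$, that is, $s_j=d/p_j$. Take $\delta=d$. By \eqref{basic} both $p_j$ are finite, so $\gamma(p_j)<1=\gamma(q)$.
\item In (c) and (d) we have $\delta=d$, and in (e) and (f) we have $0<\delta<d$ and $r=q$. So \eqref{line} gives the first part of \eqref{crit}. Since $\gamma(p_1)=0$ and $q\ge r>1$, the second part follows from $\theta_2\gamma(p_2)<1/q$. In (c) and (d) this is the stated condition on $\theta_1$. In (e) it follows from $1/q=\theta_1+\theta_2/p_2$. In (f) it reads $1-1/q<1/q$, which is $q<2$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
The two halves of the proof show that the list (a)--(f) is equivalent to a single condition: \eqref{crit} holds for some $\delta\in(0,d]$.
\end{rem}

\section{Anisotropic Gagliardo--Nirenberg inequalities}\label{anisec}

We now prove Theorem \ref{second}. In the exceptional case, test \eqref{ani} on products in which only the factor $g=u_{j_0}$ varies. This gives $\|g\|_q\lesssim\|D^{d_{j_0}/q'}g\|_1$ on $\R^{d_{j_0}}$, which is false by case (a) of Theorem \ref{main}.

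From now on we exclude that case. If $\kappa=0$, then \eqref{ani} is H\"older's inequality. So let $\kappa>0$. Then $q>1$, and $\theta_j,s_j>0$ for $j\ge1$. For $u\ne0$ write
$$A_0=\|u\|_{p_0},\qquad A_j=\|D_{x_j}^{s_j}u\|_{p_j},\qquad A=\prod_{j=0}^nA_j^{\theta_j},\qquad\theta=(\theta_0,\dots,\theta_n).$$
Define $y^0,\dots,y^n\in\R^n$ by $y^j_i=1/p_j$ for $i\ne j$, and $y^j_j=1/p_j-s_j/d_j$ for $j\ge1$. Then \eqref{aniscal} becomes
\begin{equation}\label{bary}
\sum_{j=0}^n\theta_jy^j=o:=(1/q,\dots,1/q).
\end{equation}

The case $q=\infty$ is handled by dyadic summation, essentially as in \cite[Proposition 3.1]{Ch}.

\begin{prop}\label{qinf}
If $q=\infty$ and $\theta_0>0$, then \eqref{ani} is true.
\end{prop}

\begin{proof}
For $k\in\Z^n$ let $P_k$ apply $\Delta_{k_i}$ in each variable $x_i$, and put $\zeta_k=(k_1d_1,\dots,k_nd_n)$. Young's inequality gives $\|P_ku\|_\infty\lesssim2^{\zeta_k\cdot y^j}A_j$ for $0\le j\le n$.

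Since $p_0<\infty$, the $y^j$ span $\R^n$. By \eqref{bary}, the map $\zeta\mapsto(\zeta\cdot y^j)_{j=0}^n$ is therefore an isomorphism of $\R^n$ onto the hyperplane $\theta^\perp$. Hence $A_j=2^{\zeta^*\cdot y^j}A$ for some $\zeta^*$ and all $j$. As every $\theta_j$ is positive, compactness of the unit sphere gives $c>0$ with $\min_j\zeta\cdot y^j\le-c|\zeta|$ for all $\zeta$. Thus
$$\|u\|_\infty\le\sum_k\|P_ku\|_\infty\lesssim A\sum_k2^{-c|\zeta_k+\zeta^*|}\lesssim A.\qedhere$$
\end{proof}

For $q<\infty$ we use mixed norms, in the manner of Fournier \cite{Fo} and Adams \cite{Ad}. Given $z\in(0,1)^n$, take the $L^{1/z_i}$ norm of $u$ in each variable $x_i$, and let $\Phi(z)$ be the largest result among the $n!$ orders of integration. Then $\Phi(o)=\|u\|_q$, and $\log\Phi$ is convex by H\"older's inequality. By Minkowski's integral inequality, the maximum is attained by integrating in any order in which the $z_i$ are nondecreasing.

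\begin{lemma}\label{step}
Let $1\le j\le n$ and $0<t<1$. Suppose that $z$ and $w=(1-t)z+ty^j$ lie in $(0,1)^n$, and that $w_j=\min_iw_i$. If $p_j>1$ or $z_j\ne y_j^j$, then $\Phi(w)\lesssim\Phi(z)^{1-t}A_j^t$.
\end{lemma}

\begin{proof}
Proposition \ref{hed}(i) (if $p_j>1$) or Proposition \ref{besov} (if $z_j\ne y^j_j$) gives
$$\|g\|_{1/w_j}\lesssim\|D^{s_j}g\|_{p_j}^t\|g\|_{1/z_j}^{1-t}\qquad\text{on }\R^{d_j}.$$
This extends from $\mathcal S_0$ to $\mathcal S$: apply it to $\sum_{|k|\le m}\Delta_kg$, and use the uniform $L^1$ bound on the kernels together with Fatou's lemma. In computing $\Phi(w)$ we may integrate in $x_j$ first. Apply the displayed inequality in $x_j$, and then H\"older's inequality in the other variables, for which $w_i=(1-t)z_i+t/p_j$.
\end{proof}

The second use of this lemma in the next proof adapts a device from \cite[Proposition 3.3]{Ch}.

\begin{prop}\label{qfin}
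If $q<\infty$ and the indices are not exceptional, then \eqref{ani} is true.
\end{prop}

\begin{proof}
Normalize $\|u\|_q=1$. For $\tau\in[0,\infty)^{n+1}$ let $z(\tau)=o+\sum_j\tau_j(y^j-o)$. Call $\tau$ \emph{admissible} if $z(\tau)\in(0,1)^n$ and $\Phi(z(\tau))\lesssim\prod_jA_j^{\tau_j}$ uniformly in $u$. The admissible vectors form a convex set. It suffices to write $\theta$ as a nonnegative combination of them. Indeed, $c\theta$ is then admissible for some $c>0$, and \eqref{bary} gives $1=\Phi(z(c\theta))\lesssim A^c$.

Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$, let $\eps>0$ be small, and set
$$J=\{1\le j\le n:\ p_j=1,\ s_j=d_j/q'\}.$$
For $j\notin J$ the vector $\eps e_j$ is admissible. This follows from H\"older's inequality if $j=0$, and from Lemma \ref{step} with $z=o$, $t=\eps$ if $j\ge1$. So we are done if $J$ is empty.

Suppose that $j_0\in J$. Then \eqref{aniscal} gives $\sum_{l\ne j_0}\theta_l(1/p_l-1/q)=0$. Since the indices are not exceptional and $p_0\ne q$, some term is nonzero. Hence there is $l$ with $\theta_l>0$ and $p_l>q$; in particular $l\notin J$.

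For each $j\in J$ apply Lemma \ref{step} with $z=z(\eps e_l)$ and $t=1/2$. Its hypotheses hold for small $\eps$: we have $z_j<1/q=y_j^j$, and as $\eps\to0$ we have $w_j\to1/q$ and $w_i\to(1+1/q)/2$ for $i\ne j$. We conclude that $(e_j+\eps e_l)/2$ is admissible. Finally, if $\eps\le\theta_l$, then
$$\theta=\sum_{j\in J}\theta_j(e_j+\eps e_l)+\Big(\theta_l-\eps\sum_{j\in J}\theta_j\Big)e_l+\sum_{j\notin J\cup\{l\}}\theta_je_j$$
is the required combination.
\end{proof}

Propositions \ref{qinf} and \ref{qfin} complete the proof of Theorem \ref{second}.

\end{document}
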